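\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathfrak M}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Tr}{{\sf Tr}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\title[Traces of Quantum Torsion Points]{Traces of Quantum Torsion Points and Ray Class Fields of Real Quadratic Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
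\subjclass[2020]{Primary 11R37, 11R58; Secondary 11G09}
\keywords{quantum Drinfeld module, Hayes module, ray class field}

\begin{document}

\begin{abstract}
Demangos and Gendron proved that the unit ray class fields of a real quadratic global function field are generated, over the Hilbert class field of an order, by the traces of quantum torsion points and their conjugates. We give a short proof that treats all units and moduli at once, starting from class field theory and Hayes' theorem for Dedekind rings. It also shows that one trace and its conjugate suffice.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{DG1} and \cite{DG2}, Demangos and Gendron established an analog of the Weber--Fueter theorem for a real quadratic extension $K$ of $k=\F_q(T)$. The first paper obtains the Hilbert class field from a quantum modular invariant. The second obtains a cofinal family of ray class fields from the torsion of a quantum Drinfeld module. Here we give a simpler proof of the second result.

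We recall the statement. Let $A=\F_q[T]$, let $\OO_K$ be its integral closure in $K$, and let $f\in\OO_K$ be a nonconstant unit of norm $1$. As in \cite[\S 1]{DG2}, we take $|f|>1$ and require the polynomial
\[ a=f+f^{-1}\in A \]
to be monic. Put $d=\deg a$ and $\OO_f=\F_q[T,f,f^{-1}]$. A {\bf\em modulus} will mean any proper ideal $\MM_f\subset\OO_f$ containing $f-1$. This covers the ideals $\MM\cap\OO_f$ of \cite{DG2}, where $\MM\subsetneq\OO_K$ and $f\equiv1\bmod\MM$. We do not assume that $\MM_f$ is invertible or prime to the conductor.

Write $H_{\OO_f}$ for the Hilbert class field of $\OO_f$ and $K_{\MM_f}$ for the narrow ray class field of $\MM_f$. The quantum Drinfeld module $\rho^{\rm qt}$ of $f$ is a family of $d$ Hayes modules. Each of its $\MM_f$-torsion points has $d$ components, whose sum is called the trace. Full definitions are given in \S\S\ref{modules}, \ref{fields}.

\begin{maintheo}
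Suppose $q>2$. Let $\MM_f$ be a modulus and let $\varphi$ be a lift to $K_{\MM_f}$ of the nontrivial element of $\Gal(K/k)$. Then
\[ K_{\MM_f}=H_{\OO_f}\big(\Tr(\rho^{\rm qt}[\MM_f]),\ \Tr(\rho^{\rm qt}[\MM_f])^{\varphi}\big)=H_{\OO_f}(\theta,\theta^{\varphi}), \]
where $\theta$ is the single trace given by \eqref{theta}.
\end{maintheo}

For odd $q$, the first equality is the Main Theorem of \cite{DG2}. Generation by a single trace is obtained there for $d=2$, and appears to be new for $d>2$.

The idea of reducing the theorem to the nonvanishing of traces, and of testing this with the absolute value at infinity, comes from \cite{DG2}. There the trace is written in terms of the component whose lattice is principal. The resulting estimates occupy three sections, for $d=2$, $d=3$ and $d>3$. Each splits into cases according to the size of the torsion point, and in some cases the point has to be changed.

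We use instead the component with lattice $(f,fT,\dots,fT^{d-1})$. All the torsion we need then comes from a disc on which the exponential multiplies absolute values by a constant. The trace becomes a polynomial congruent to
\[ x+x^q+\dots+x^{q^{d-1}}, \]
so its nonzero roots have absolute value $1$. The nonzero torsion points have absolute value in $q^{1/(q-1)+\Z}$. Hence the trace is injective on torsion, and the theorem follows by Galois theory.

In \S\ref{modules} we describe the lattices and their torsion. In \S\ref{fields} we compute the Galois action on traces. For this step \cite{DG2} relies on the Hayes theory for orders of \cite{DG3}; we deduce the formula we need from the Dedekind case. The Main Theorem is proved in \S\ref{generation}. We take definitions from \cite{DG2}, but use no result of \cite{DG1,DG2,DG3}.

\section{Quantum Drinfeld Modules}\label{modules}

Let $k_\infty=\F_q((1/T))$, with $|T|=q$, and let $\C_\infty$ be the completion of its algebraic closure. For $x\in k_\infty^\times$, let $\sgn(x)\in\F_q^\times$ be the leading coefficient of $x$. Then $K=k(f)\subset k_\infty$, $|f|=q^d$ and $\sgn(f)=1$.

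The inclusion $K\subset k_\infty$ defines a place $\infty_1$. Let $\infty_2$ be its conjugate and $v$ the valuation at $\infty_2$, so that $v(T)=-1$ and $v(f)=d$. Let $B$ be the Dedekind ring of functions regular away from $\infty_1$, and let $\QQ\subset B$ be the prime at $\infty_2$. The order and ideals used in \cite{DG2} are
\[ A_f=\F_q[f,fT,\dots,fT^{d-1}],\qquad \fa_i=(f,fT,\dots,fT^i)\subset A_f\quad(0\le i<d). \]
We describe them by means of
\[ \fq_n=\{x\in\OO_f:\ v(x)\ge n\},\qquad A_{<i}=\{g\in A:\ \deg g<i\},\qquad A_{<0}=\{0\}. \]

\begin{lemm}\label{lattices}
\begin{enumerate}
\item[(a)] $\fq_1=\bigoplus_{n\ge1}f^nA_{<d}$, and $\fq_{1-i}=\fq_1\oplus A_{<i}$ for $0\le i\le d$. Every nonzero $\lambda\in\fq_1$ satisfies $|\lambda|\ge q^d$.
\item[(b)] $A_f=\fq_0=\OO_f\cap B$, $\ \fa_i=\fq_{d-i}$ and $\fa_iB=\QQ^{d-i}$.
\item[(c)] $\{z\in\C_\infty:\ z\fq_n\subset\fq_m\}=\fq_{m-n}$ for all $m,n\in\Z$.
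\end{enumerate}
\end{lemm}

\begin{proof}
Since $T$ is a root of the monic polynomial $a(X)-f-f^{-1}$, the monomials $f^nT^j$, with $n\in\Z$ and $0\le j<d$, span $\OO_f$ over $\F_q$. Their valuations $nd-j$ take each integer value once. So they form a basis, and $\fq_m$ is spanned by those of valuation at least $m$. Their absolute values $q^{nd+j}$ are also distinct. This gives (a).

The ring $\fq_0=\OO_f\cap B$ contains the generators of $A_f$ and is spanned by elements of $A_f$, so it equals $A_f$. Its ideal $\fq_{d-i}$ is spanned by $f,\dots,fT^i$ and $f\fq_1$, so it equals $\fa_i$. The only zero of $f$ is $\infty_2$, whence $\fa_iB=\QQ^{d-i}$.

For (c), note that $\fq_n$ contains a power of $f$ and an element of valuation $n$. Thus $z\fq_n\subset\fq_m$ forces $z\in\OO_f$ and $v(z)\ge m-n$. The converse is clear.
\end{proof}

We recall the analytic construction of Drinfeld modules; see \cite[\S\S 4, 5]{H79} or \cite[Ch.~4]{Goss}. Let $R$ be $A_f$ or $B$, and let $\fl$ be a nonzero fractional ideal of $R$. An {\bf\em exponential} of $\fl$ is an entire function whose zeros are simple and are the points of $\fl$. Such a function has the form
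\[ E(z)=\eta z\prod_{0\ne\lambda\in\fl}(1-z/\lambda),\qquad\eta\in\C_\infty^\times. \]
It is $\F_q$-linear and surjective. For $0\ne b\in R$ it satisfies $E(bz)=\psi_b(E(z))$, where $\psi_b(x)=bx+\cdots$ is an $\F_q$-linear polynomial of degree $|b|$. The $\psi_b$ make $\C_\infty$ an $R$-module isomorphic to $\C_\infty/\fl$. For a nonzero ideal $\fa\subset R$, let $\psi[\fa]$ be the submodule killed by $\fa$, and put
\[ \psi_\fa(x)=\prod_{y\in\psi[\fa]}(x-y). \]

We call $E$ {\bf\em normalized}, and $\psi$ a {\bf\em Hayes module}, if each $\psi_b$ has leading coefficient $\sgn(b)$. In that case $\psi_{bR}=\sgn(b)^{-1}\psi_b$. Multiplying $E$ by $\gamma$ multiplies the leading coefficient of $\psi_b$ by $\gamma^{1-|b|}$. Taking $b=f$ and $b=fT$, we see that a normalized exponential is unique up to $\F_q^\times$. So $\fl$ has at most one Hayes module.

\begin{lemm}\label{isogeny}
Let $\fl\subset\fl'$ be nonzero fractional ideals of $A_f$. Let $E$ be a normalized exponential of $\fl$, with module $\psi$, and put $P(x)=\prod_{y\in E(\fl')}(x-y)$. Then $P\circ E$ is a normalized exponential of $\fl'$, and its module $\psi'$ satisfies $P\circ\psi_b=\psi'_b\circ P$ for all $b\in A_f$.
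\end{lemm}

\begin{proof}
The roots of $P$ form a finite $\F_q$-vector space, so $P$ is $\F_q$-linear. The function $P(E(z))=\prod_{w\in\fl'/\fl}E(z-w)$ is an exponential of $\fl'$. Evaluating it at $bz$ gives $P\circ\psi_b=\psi'_b\circ P$. As $P$ is monic and $\sgn(b)\in\F_q$, the leading coefficient of $\psi'_b$ is $\sgn(b)$.
\end{proof}

Every nonzero ideal of $B$ has a normalized exponential \cite[Theorem 12.3]{H92}. Every nonzero ideal of the order $A_f$ contains a nonzero ideal of $B$, and so has one too, by Lemma \ref{isogeny}. Let $\rho^{(i)}$ be the Hayes module of $\fa_i$, written $\rho_i$ in \cite{DG2}. The {\bf\em quantum Drinfeld module} of $f$ is the family $\rho^{\rm qt}=\{\rho^{(0)},\dots,\rho^{(d-1)}\}$. We single out the last member, whose lattice is $\fa_{d-1}=\fq_1$. From now on
\[ \rho=\rho^{(d-1)},\qquad e(z)=\xi z\prod_{0\ne\lambda\in\fq_1}(1-z/\lambda) \]
denote this module and a normalized exponential for it.

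Fix a modulus $\MM_f$ and put $\fm_f=\MM_f\cap A_f$. Since $\OO_f\cong A[X]/(X^2-aX+1)$, we have $\OO_f/(f-1)=A/(a-2)$. Hence
\[ \MM_f=(f-1,h) \]
for a nonconstant monic divisor $h$ of $a-2$. On $\rho[f-1]$ the element $f$ acts as the identity. The action of $A_f$ therefore extends to an action $t\mapsto b\cdot t$ of $\OO_f=A_f[f^{-1}]$, which factors through $A/(a-2)$.

\begin{lemm}\label{torsion}
The map $g\mapsto e\big(fg/(f-1)\big)$, for $g\in A_{<d}$, is an isomorphism of $\OO_f$-modules from $A/(a-2)$ onto $\rho[f-1]$. The submodule $\rho[\fm_f]$ is generated by
\[ t_h=e\big((f-1)/h\big), \]
and the annihilator of $t_h$ in $\OO_f$ is $\MM_f$.
\end{lemm}

\begin{proof}
By Lemma \ref{lattices}(a), $\fq_1=(f-1)\fq_1\oplus fA_{<d}$, so the map is bijective. An element $g\in A_{<d}$ acts as $fg\in A_f$ does, so
\[ g\cdot e\big(f/(f-1)\big)=\rho_f\big(e(fg/(f-1))\big)=e\big(fg/(f-1)\big). \]
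Thus the map is linear. Since $\MM_f=\fm_f[f^{-1}]$, the submodule $\rho[\fm_f]$ is the part of $\rho[f-1]$ killed by $h$. It is generated by the image of $(a-2)/h$, which has annihilator $\MM_f$. This image is $t_h$, because $f(a-2)=(f-1)^2$.
\end{proof}

\section{Ray Class Fields and Reciprocity}\label{fields}

Write the conductor of $\OO_f$ as $c\OO_K$ with $c\in A$, and put $N=ch$. Then $N\OO_K\subset\MM_f$. A prime dividing $h$ also divides $f-1$, so being prime to $N$ means being prime to the conductor and to $\MM_f$. Consider the monoids
\begin{align*}
\UU&=\{b\in\OO_f:\ b\text{ is prime to }N\},\\
\UU_1&=\{b\in\UU:\ b\equiv1\bmod\MM_f,\ \ \sgn(b)=\sgn(b^\varphi)=1\}.
\end{align*}
Each generates a group of principal $\OO_K$-ideals containing the narrow ray modulo $N$. The class fields of these two groups are, respectively, the {\bf\em Hilbert class field} $H_{\OO_f}$ and the {\bf\em narrow ray class field} $K_{\MM_f}$; see \cite[\S 2]{DG2}.

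Let $L\supset K_{\MM_f}$ be a finite abelian extension of $K$ unramified outside $N\infty_1\infty_2$. Write $\sigma_b\in\Gal(L/K)$ for the Artin symbol of $b\OO_K$. The Artin map is onto, and a submonoid of a finite group is a subgroup. So class field theory \cite{Tate} gives
\begin{equation}\label{CFT}
\Gal(L/H_{\OO_f})=\{\sigma_b: b\in\UU\},\qquad \Gal(L/K_{\MM_f})=\{\sigma_b: b\in\UU_1\}.
\end{equation}

Our remaining input is the classical reciprocity law for the Dedekind ring $B$.

\begin{theo}[Hayes {\cite[\S 16]{H92}}; see also {\cite[\S 7.5]{Goss}}]\label{Hayes}
Let $\psi$ be a Hayes $B$-module and $\fn$ a nonzero proper ideal of $B$. Then $\psi[\fn]$ lies in the narrow ray class field of $B$ modulo $\fn$, a finite abelian extension of $K$ unramified outside $\fn\infty_1$. The Artin symbol of an ideal $\fb\subset B$ prime to $\fn$ acts on $\psi[\fn]$ by $x\mapsto\psi_\fb(x)$.
\end{theo}

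Take $\fn=N\OO_K\cap B$. This ideal of $B$ is supported on the finite primes dividing $N$, and it is contained in $\fm_f$ by Lemma \ref{lattices}(b). Let $L_1$ be the narrow ray class field of $B$ modulo $\fn^2$. We transfer Theorem \ref{Hayes} to $A_f$ by an isogeny; compare the general theory in \cite{DG3}.

\begin{prop}\label{reciprocity}
Let $t\in\rho^{(i)}[\fm_f]$. Then $t\in L_1$. If an ideal $\fa\subset A_f$ contains an element prime to $N$, then the Artin symbol of $\fa B$ sends $t$ to $\rho^{(i)}_\fa(t)$.
\end{prop}

\begin{proof}
Let $\psi$ be the Hayes module of the $B$-ideal $\fn\fa_i$. Lemma \ref{isogeny}, applied to $\fn\fa_i\subset\fa_i$, gives a surjective $A_f$-linear map
\[ P:(\C_\infty,\psi)\longrightarrow(\C_\infty,\rho^{(i)}),\qquad P(x)=\prod_{g\in G}(x-g), \]
whose kernel $G$ is killed by $\fn$. Write $t=P(x)$. Since $\fn$ kills $t$, every factor $x-g$ lies in $\psi[\fn^2]$. Hence $t\in L_1$.

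An element of $A_f$ prime to $N$ is not a zero divisor in the finite ring $A_f/\fn\subset\OO_K/N\OO_K$, so it is a unit there. Thus there is $\nu\in\fn$ with $\nu\equiv1\bmod\fa$. It follows that $P$ maps $\psi[\fa]=\psi[\fa B]$ bijectively onto $\rho^{(i)}[\fa]$. Indeed, $G\cap\psi[\fa]=0$; and if $P(y)$ is killed by $\fa$, then $\psi_\nu(y)$ lies in $\psi[\fa]$ and has the same image as $y$. By Theorem \ref{Hayes}, the Artin symbol of $\fa B$ sends $t$ to
\[ \prod_{g\in G}\psi_{\fa B}(x-g)=\prod_{g\in G}\ \prod_{y\in\psi[\fa]}(x-g-y)=\prod_{y\in\psi[\fa]}\big(t-P(y)\big)=\rho^{(i)}_\fa(t).\qedhere \]
\end{proof}

Let $F\in\Gal(L_1/K)$ be the Artin symbol of $\QQ$. For $0\le j\le d$, the ideal $\fq_j$ contains $f$ and generates $\QQ^j$. Also $\fq_d=fA_f$. So for $t\in\rho^{(i)}[\fm_f]$,
\begin{equation}\label{Frob}
F^jt=\rho^{(i)}_{\fq_j}(t)\quad(0\le j\le d),\qquad F^dt=\rho^{(i)}_f(t)=t.
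\end{equation}
Following \cite[\S 2]{DG2}, the set $\rho^{\rm qt}[\MM_f]$ of {\bf\em quantum torsion points} consists of the orbits $(t,Ft,\dots,F^{d-1}t)$, where $t\in\rho^{(i)}[\fm_f]$ for some $i$. For $i=0$, formula \eqref{Frob} identifies such an orbit with the quantum point $t^{\rm qt}$ of \cite[\S 1]{DG2}. Its {\bf\em trace} is
\[ \Tr(t)=t+Ft+\dots+F^{d-1}t. \]
This is $\F_q$-linear in $t$, and $F\,\Tr(t)=\Tr(Ft)=\Tr(t)$.

For $i<d-1$, Lemmas \ref{lattices}(c) and \ref{isogeny} show that $\rho^{(i)}_{\fq_1}$ is an $A_f$-linear map from $\rho^{(i)}$ to $\rho^{(i+1)}$. So $F$ carries $\rho^{(i)}[\fm_f]$ into $\rho^{(i+1)}[\fm_f]$, and every orbit meets $\rho[\fm_f]$. Therefore
\[ \Tr(\rho^{\rm qt}[\MM_f])=\{\Tr(t):\ t\in\rho[\fm_f]\}. \]

We now take $L$ to be the Galois closure of $K_{\MM_f}L_1$ over $k$, and extend $\varphi$ to $L$. This field is abelian over $K$ and unramified outside $N\infty_1\infty_2$, so \eqref{CFT} applies.

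\begin{prop}\label{action}
For $b\in\UU$ and $t\in\rho[\fm_f]$,
\[ \sigma_b\Tr(t)=\sgn(b)^{-1}\,\Tr(b\cdot t). \]
\end{prop}

\begin{proof}
Neither side changes when $b$ is multiplied by $f$, so we may assume $b\in A_f$. The Artin symbol of $bB$ on $L_1$ is $\sigma_bF^{v(b)}$. By Proposition \ref{reciprocity}, it sends $t$ to $\sgn(b)^{-1}\rho_b(t)$. Now take traces, using that $\sigma_b$ commutes with $F$ and that $F$ fixes $\Tr(t)$.
\end{proof}

\section{Generation of Ray Class Fields}\label{generation}

By Lemma \ref{lattices}(a),(c), we have $\rho[\fq_i]=e(\fq_{1-i})=e(A_{<i})$ for $0\le i\le d$. Hence
\[ \Psi_i(x):=\rho_{\fq_i}(x)=\prod_{g\in A_{<i}}\big(x-e(g)\big),\qquad \Psi_d=\rho_f. \]
By \eqref{Frob}, the trace on $\rho[\fm_f]$ is given by the polynomial
\[ S=\Psi_0+\Psi_1+\dots+\Psi_{d-1}. \]
The generator in the Main Theorem is
\begin{equation}\label{theta}
\theta=\Tr(t_h)=\sum_{i=0}^{d-1}\ \prod_{g\in A_{<i}}e\Big(\frac{f-1}{h}-g\Big).
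\end{equation}

\begin{theo}\label{injective}
If $q>2$, then $S(t)\ne0$ for every nonzero $t\in\rho[f-1]$.
\end{theo}

\begin{proof}
Nonzero elements of $\fq_1$ have absolute value at least $q^d$. So the product defining $e$ gives
\begin{equation}\label{isometry}
|e(z)|=|\xi z|\qquad\text{for }|z|<q^d.
\end{equation}
Put $r=|\xi|q^{d-1}$. For $0\ne g\in A_{<d}$ we have $|e(g)|=rq^{-m(g)}$, where $m(g)=d-1-\deg g$ is the number of indices $i<d$ with $g\in A_{<i}$. Thus
\[ \sum_{g\ne0}m(g)=\sum_{i=0}^{d-1}(q^i-1)=\frac{q^d-1}{q-1}-d. \]
The coefficient of $x$ in $\Psi_d=\rho_f$ is $f$, so
\[ q^d=\prod_{g\ne0}|e(g)|=r^{q^d-1}\,q^{\,d-(q^d-1)/(q-1)}. \]
Therefore $r=q^{1/(q-1)}$, in agreement with the period computation in \cite[\S 1]{DG2}. Since $q>2$, we have $1<r<q$.

For $i<d$, every root of $\Psi_i$ has absolute value at most $r/q<1$. So $S$ has coefficients in the valuation ring of $\C_\infty$, and modulo the maximal ideal
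\[ S(x)\equiv x+x^q+\dots+x^{q^{d-1}}. \]
As $S(0)=0$ and $\deg S=q^{d-1}$, it follows that
\[ |S(x)|=|x|\ \text{ if }|x|<1,\qquad |S(x)|=|x|^{q^{d-1}}\ \text{ if }|x|>1. \]

By Lemma \ref{torsion}, a nonzero $t\in\rho[f-1]$ equals $e(fg/(f-1))$ with $0\ne g\in A_{<d}$. Since $|f/(f-1)|=1$, formula \eqref{isometry} gives $|t|=rq^{-m(g)}\ne1$. Hence $S(t)\ne0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{CFT}, every element of $\Gal(L/H_{\OO_f})$ is $\sigma_b$ for some $b\in\UU$. For $t\in\rho[\fm_f]$, Proposition \ref{action} gives
\begin{equation}\label{difference}
\sigma_b\Tr(t)-\Tr(t)=\sgn(b)^{-1}\,S\big((b-\sgn b)\cdot t\big).
\end{equation}
If $b\equiv\sgn b\bmod\MM_f$, the right side vanishes for all $t$. Otherwise it is nonzero for $t=t_h$, by Lemma \ref{torsion} and Theorem \ref{injective}. Thus
\begin{equation}\label{first}
\sigma_b\text{ fixes all traces}\iff\sigma_b\text{ fixes }\theta\iff b\equiv\sgn(b)\bmod\MM_f.
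\end{equation}

Apply this to $b^\varphi\in\UU$. We have $\varphi^{-1}\sigma_b\varphi=\sigma_{b^\varphi}$. Also $b^\varphi\equiv b\bmod\MM_f$, since $\varphi$ fixes $A$ and $f^\varphi=f^{-1}\equiv f$. Hence
\begin{equation}\label{second}
\sigma_b\text{ fixes all }\Tr(t)^\varphi\iff\sigma_b\text{ fixes }\theta^\varphi\iff b\equiv\sgn(b^\varphi)\bmod\MM_f.
\end{equation}

Because $\MM_f$ is proper, $\F_q$ injects into $\OO_f/\MM_f$. So the congruences in \eqref{first} and \eqref{second} both hold exactly when $b\in\F_q^\times\UU_1$. Multiplying $b$ by a constant does not change $\sigma_b$. By \eqref{CFT}, the subgroup of $\Gal(L/H_{\OO_f})$ fixing either set of generators is therefore $\Gal(L/K_{\MM_f})$.
\end{proof}

\begin{note}
Let $K_{\MM_f,1}$ be the ray class field that is narrow only at $\infty_1$, defined by dropping the condition on $b^\varphi$ from $\UU_1$. Then \eqref{first} says that
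\[ K_{\MM_f,1}=H_{\OO_f}\big(\Tr(\rho^{\rm qt}[\MM_f])\big)=H_{\OO_f}(\theta). \]
This contains the generation theorems of \cite[\S\S 3--5]{DG2}.
\end{note}

\begin{note}
The first equality of the Main Theorem also holds for $q=2$. In that case $r=2$, and $S$ is still monic with coefficients in the valuation ring. So $S$ does not vanish at $e(fg/(f-1))$ when $\deg g=d-1$. Every nonzero submodule of $\rho[f-1]$ contains such a point, as one sees by multiplying $g$ by a power of $T$. Apply this in \eqref{difference} to the submodule $(b-1)\cdot\rho[\fm_f]$.
\end{note}

\begin{note}
The unit ideal must be excluded, as it is implicitly in \cite[\S 2]{DG2}. Its torsion is zero, while its narrow class field is larger than $H_{\OO_f}$ when $q>2$. Indeed, Lemma \ref{lattices} gives $\OO_f^\times=\F_q^\times f^{\Z}$, so $b\mapsto\sgn(b)/\sgn(b^\varphi)$ defines a nontrivial character of the principal ideals that is trivial on the narrow ones.
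\end{note}

\end{document}
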